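\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\newcommand{\N}{\mathrm{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\Det}{\mathsf{d}}

\begin{document}

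\title[Euler systems and genus theory]{On Euler systems\\ for the multiplicative group\\ and genus theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof, under weaker hypotheses, of the theorem of Burns, Daoud, Sano and Seo that character components of higher rank Euler systems for the multiplicative group come from determinants of \'etale cohomology. Genus theory and compactness replace the theory of Kolyvagin and Stark systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}Coleman's conjecture on circular distributions says, in effect, that cyclotomic units account for all Euler systems for $\mathbb{G}_m$ over $\QQ$.

Burns, Daoud, Sano and Seo \cite{bdss} extended this prediction to every number field $K$, with the role of cyclotomic units played by `basic' systems that come from determinants of \'etale cohomology complexes. Their main evidence is \cite[Th. 2.7]{bdss}, the precise form of which is \cite[Th. 4.1]{bdss}. It states that, for suitable fields $E$ and characters $\chi$, the $\chi$-component of the value at $E$ of any Euler system of the appropriate rank lies in the image of the determinant.

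Their proof rests on the equivariant theory of higher rank Kolyvagin and Stark systems of Burns, Sakamoto and Sano \cite{bss2,bss4}. It needs the higher Kolyvagin derivative, the freeness of the module of Kolyvagin systems and the regulator isomorphism from Stark systems to Kolyvagin systems. It also needs the computation behind \cite[Th. 5.16]{bks} to show that the derivative of a basic system is a generator.

Results of the same type are now known for much more general representations. Bullach and Burns \cite{bb} obtain them from a refined theory of Kolyvagin and Stark systems. Sakamoto and Kurihara \cite{sk} combine Rubin's Euler system bound \cite{rubin} with either Kolyvagin systems or the vanishing of a $\mu$-invariant.

In this article we shall prove \cite[Th. 4.1]{bdss} in full, and with fewer hypotheses, as Theorem \ref{main}. No derivative classes are formed and no known Euler system bound is used. Beyond the formal properties of the complexes in the statement, we need only class field theory, Chebotarev's theorem and textbook commutative algebra.

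The idea is as follows. At each field $N$ the Euler system is a multiple $\lambda_N b_N$ of a basic element, where $\lambda_N$ may have a denominator. The coordinates of $b_N$ generate a Fitting ideal $I_N$, and so $\lambda_N I_N$ is integral (\S\ref{basic sec}). If $I_N$ contained a regular sequence of length two, then $\lambda_N$ would itself be integral.

A $p$-adic group ring has no such sequence, but a limit of group rings can. Let $d$ be the number of generators of the relevant class group. In \S\ref{aux sec} we construct tame extensions with a set of $d+1$ ramified primes, \emph{any} $d$ of which generate the corresponding class group of the extension. Each of these primes is fixed by its own inertia group, and this gives explicit elements of $I_N$. In \S\ref{proof sec} we let the degree grow, so that these elements converge to a regular sequence, and then descend.

Several ingredients have precedents. Gras \cite{gras} proposed using genus theory in auxiliary tame extensions to prove the main conjecture for real abelian fields, by an argument that depends on a capitulation conjecture. Our limit is an elementary form of the patching of Taylor and Wiles \cite{tw}, which Sweeting \cite{sweeting} has applied to Euler systems. The use of decomposition groups of rank two to remove local denominators appears in \cite[Lem. 3.6]{sk}, following \cite{bbds,dks}.

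The closest work in method is that of Xu \cite{xu}, which builds on work of Fan and Wan and on a manuscript released by OpenAI (see \cite[\S1.7]{xu}). Xu also replaces derivative classes by maximal minors over auxiliary tame extensions, whose primes are chosen by a cochain computation of Bockstein maps. That argument takes place over the discrete valuation ring obtained by localising the cyclotomic Iwasawa algebra above $p$, and Rubin's theorem is used at the other primes of height one. What we believe to be new here is the configuration of $d+1$ primes in Theorem \ref{aux thm}. It requires no Bockstein maps and gives the whole equivariant statement at finite level.

\subsection{Notation} We mostly follow the notation of \cite{bdss}.

\subsubsection{Arithmetic} Let $K$ be a number field, $S_\infty$ its set of archimedean places and $r:=|S_\infty|\geq 1$. Let $K^{\rm s}$ be the largest abelian extension of $K$ that is totally split at $S_\infty$.

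For a finite extension $N$ of $K$ in $K^{\rm s}$ we put $\cG_N:=\Gal(N/K)$, and we let $S(N)$ consist of $S_\infty$ and the primes that ramify in $N$. The set of such fields with $S(N)\neq S_\infty$ is denoted by $\Omega$. The Frobenius element of an unramified prime $v$ is $\Fr_v$.

If $\Sigma$ is a finite set of places of $K$, then $Y_{N,\Sigma}$ is the free abelian group on the places of $N$ above $\Sigma$, and $X_{N,\Sigma}$ is its subgroup of elements with coefficient sum zero. If $S_\infty\subseteq\Sigma$, then $\cO_{N,\Sigma}$ is the ring of $\Sigma$-integers of $N$ and $\Cl_\Sigma(N)$ is its class group, a quotient of the ideal class group $\Cl(N)$.

\subsubsection{Algebra} For a finite abelian group $G$ and a finitely generated $\ZZ[G]$-module $U$, Rubin's lattice ${\bigcap}^r_GU$ consists of the elements of $\QQ\otimes{\bigwedge}^r_{\ZZ[G]}U$ that are sent into $\ZZ[G]$ by every element of ${\bigwedge}^r_{\ZZ[G]}\Hom_{\ZZ[G]}(U,\ZZ[G])$. The determinant of a perfect complex $C$ of $\ZZ[G]$-modules is written $\Det_G(C)$.

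We write $\Fitt_R(M)$ for the zeroth Fitting ideal of an $R$-module $M$. It commutes with base change, and for each submodule $M'$ one has
\begin{equation}\label{fitt}
\Fitt_R(M')\cdot\Fitt_R(M/M')\subseteq \Fitt_R(M)\subseteq\Fitt_R(M/M').
\end{equation}

\section{Statement of the main result}

\subsection{Euler systems} For fields $N\subseteq N'$ in $\Omega$ we put
\[ P_{N'/N}:=\prod_{v\in S(N')\setminus S(N)}(1-\Fr_v^{-1})\in\ZZ[\cG_N],\]
and we write $\N^r_{N'/N}$ for the map that the field norm induces on $r$-th exterior powers.

\begin{definition} The module $\ES_K$ of Euler systems consists of the families $c=(c_N)_{N\in\Omega}$ with $c_N\in{\bigcap}^r_{\cG_N}\cO_{N,S(N)}^\times$ such that, whenever $N\subseteq N'$,
\begin{equation}\label{dist}
\N^r_{N'/N}(c_{N'})=P_{N'/N}\cdot c_N\quad\text{in }\ \QQ\otimes{\bigwedge}^r_{\ZZ[\cG_N]}\cO_{N,S(N')}^\times.
\end{equation}
\end{definition}

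\subsection{Determinants of \'etale cohomology} For $N$ in $\Omega$ and a finite set of places $\Sigma\supseteq S(N)$, let
\[ C_{N,\Sigma}:=\mathrm{R}\Hom_\ZZ(\mathrm{R}\Gamma_c((\cO_{N,\Sigma})_{\mathcal W},\ZZ),\ZZ)[-2]\]
be the dual of the Weil-\'etale complex of Burns, Kurihara and Sano. We need only the following standard properties. For the first two see \cite[Prop. 2.4 and Rem. 2.7]{bks} and \cite[Prop. 3.2]{bf}. The third is Galois descent for compactly supported cohomology.

\begin{itemize}
\item[(C$_1$)] $C_{N,\Sigma}$ is a perfect complex of $\ZZ[\cG_N]$-modules with cohomology only in degrees $0$ and $1$. One has $H^0(C_{N,\Sigma})=\cO_{N,\Sigma}^\times$ and an exact sequence
\[ 0\to\Cl_\Sigma(N)\to H^1(C_{N,\Sigma})\to X_{N,\Sigma}\to0.\]
\item[(C$_2$)] For $\Sigma\subseteq\Sigma'$ there is an exact triangle
\[ C_{N,\Sigma}\to C_{N,\Sigma'}\to\bigoplus_{v\in\Sigma'\setminus\Sigma}\Bigl[\ZZ[\cG_N]\xrightarrow{1-\Fr_v^{-1}}\ZZ[\cG_N]\Bigr]\to\]
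with third term in degrees $0$ and $1$. Its first arrow induces the inclusions $\cO_{N,\Sigma}^\times\subseteq\cO_{N,\Sigma'}^\times$ and $X_{N,\Sigma}\subseteq X_{N,\Sigma'}$.
\item[(C$_3$)] For $N\subseteq N'$ and $\Sigma\supseteq S(N')$ one has $\ZZ[\cG_N]\otimes^{\rm L}_{\ZZ[\cG_{N'}]}C_{N',\Sigma}\cong C_{N,\Sigma}$. The resulting map $C_{N',\Sigma}\to C_{N,\Sigma}$ induces the norm on units and restriction of places on $X_{N',\Sigma}$.
\end{itemize}

Fix a place of $K^{\rm s}$ above each place in $S_\infty$. This identifies $Y_{N,S_\infty}$ with $\ZZ[\cG_N]^r$ and so gives a surjection
\begin{equation}\label{surj} H^1(C_{N,\Sigma})\to X_{N,\Sigma}\to Y_{N,S_\infty}=\ZZ[\cG_N]^r.\end{equation}
Its kernel $\cM_{N,\Sigma}$ lies in an exact sequence
\begin{equation}\label{M seq} 0\to\Cl_\Sigma(N)\to\cM_{N,\Sigma}\to X_{N,\Sigma\setminus S_\infty}\to0.\end{equation}

One defines a map
\[ \Theta_{N,\Sigma}:\QQ\otimes\Det_{\cG_N}(C_{N,\Sigma})\to\QQ\otimes{\bigwedge}^r_{\ZZ[\cG_N]}\cO_{N,\Sigma}^\times\]
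separately over each field factor $Q$ of $\QQ[\cG_N]$. If $Q\otimes_{\ZZ[\cG_N]}\cM_{N,\Sigma}=0$, then over $Q$ the map (\ref{surj}) identifies $H^1$ with $Q^r$, the space $H^0$ has dimension $r$ by Dirichlet's theorem, and $\Theta_{N,\Sigma}$ is the isomorphism given by passage to cohomology. Over all other factors it is zero. The map $\Theta_N$ of \cite[\S3.3]{bdss} is $\Theta_{N,S(N)}$.

\subsection{The main result} Fix an odd prime $p$, a finite abelian $p$-extension $F$ of $K$ and a $p$-adic character $\chi$ of the absolute Galois group of $K$ whose order is finite and prime to $p$. Let $L$ be the field cut out by $\chi$, and put
\[ E:=LF,\qquad \Delta:=\Gal(L/K),\qquad \cO:=\ZZ_p[\im\chi],\qquad k:=\cO/p.\]
For a $\Delta$-module $X$ we put $X_\chi:=\cO\otimes_{\ZZ[\Delta]}X$, and we write $a^\chi$ for the image in $X_\chi$ of $a\in X$.

From now on we assume the following hypotheses, labelled as in \cite[\S4.1]{bdss}.
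\begin{itemize}
\item[(H$_1$)] $L\not\subseteq K(\mu_p)$.
\item[(H$_3$)] No prime that ramifies in $F/K$ splits completely in $L$.
\item[(H$_4$)] $L\subseteq K^{\rm s}$.
\end{itemize}
We also assume that $E/K$ is ramified, which just says that Euler systems have a value at $E$.

\begin{theorem}\label{main} Every $c$ in $\ES_K$ satisfies $c_E^\chi\in\Theta_E(\Det_{\cG_E}(C_{E,S(E)}))_\chi$.
\end{theorem}

\begin{remark} In \cite[Th. 4.1]{bdss} this is proved under three further assumptions: that $\chi^2$ is not the Teichm\"uller character if $p=3$ (hypothesis (H$_2$)), that $L/K$ is itself ramified (hypothesis (H$_5$)) and that $F$ contains the Hilbert $p$-class field of $K$.
\end{remark}

\section{Basic elements and Fitting ideals}\label{basic sec}

In this section we translate the Euler system relations into a statement about Fitting ideals. The arguments are linear algebra and are essentially known (compare \cite[App. A]{bs} and \cite[Th. 3.8]{bdss}), but we give them in full.

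\subsection{Character components} The ring $\cO$ is unramified over $\ZZ_p$ and is a direct factor of $\ZZ_p[\Delta]$. Hence $k$ is a field and the functor $X\mapsto X_\chi$ is exact. For $\delta\neq1$ in $\Delta$ the element $\chi(\delta)-1$ is a unit of $\cO$, and so
\begin{equation}\label{vanish}
X_\chi=0\ \text{ if some $\delta\neq1$ in $\Delta$ acts trivially on $X$.}
\end{equation}

Let $N$ be a finite $p$-extension of $L$ in $K^{\rm s}$. Then $\cG_N=\Delta\times\Gal(N/L)$, and we put
\[ R_N:=\ZZ[\cG_N]_\chi=\cO[\Gal(N/L)],\qquad A_N:=\Cl(N)_\chi.\]
The ring $R_N$ is local. If $N\subseteq N'$, then we write $\pi$ for the projection $R_{N'}[1/p]\to R_N[1/p]$.

By (H$_1$) some $\delta\neq1$ in $\Delta$ fixes the $p$-th roots of unity in $N$. As its order is prime to $p$, it fixes all $p$-power roots of unity in $N$. So (\ref{vanish}) shows that $(\cO_{N,\Sigma}^\times)_\chi$ is $\ZZ_p$-free. It also shows that $(X_{N,\Sigma})_\chi=(Y_{N,\Sigma})_\chi$, and that $(Y_{N,\{v\}})_\chi=0$ unless $v$ splits completely in $L$.

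\subsection{Maximal minors} Now let $N$ be a finite $p$-extension of $E$ in $K^{\rm s}$. For $\Sigma\supseteq S(N)$ we put
\[ B_{N,\Sigma}:=\Theta_{N,\Sigma}(\Det_{\cG_N}(C_{N,\Sigma}))_\chi,\qquad I_{N,\Sigma}:=\Fitt_{R_N}((\cM_{N,\Sigma})_\chi),\]
and we omit $\Sigma$ when it equals $S(N)$.

A \emph{presentation} for $(N,\Sigma)$ is a map $\phi=(\phi_1,\dots,\phi_n):R_N^{n+r}\to R_N^n$ together with an isomorphism, in the derived category, between $(C_{N,\Sigma})_\chi$ and
\[ R_N^{n+r}\xrightarrow{(\phi,0)}R_N^n\oplus R_N^r\]
under which (\ref{surj}) is induced by the second projection. The kernel of $\phi$ is then $(\cO_{N,\Sigma}^\times)_\chi$ and its cokernel is $(\cM_{N,\Sigma})_\chi$. With $(e_j)$ the standard basis, we put
\[ b(\phi):=(\phi_1\wedge\dots\wedge\phi_n)(e_1\wedge\dots\wedge e_{n+r})\in{\bigwedge}^r_{R_N}R_N^{n+r}.\]
Up to sign, the coordinates of $b(\phi)$ are the $n\times n$ minors of $\phi$. They therefore generate $I_{N,\Sigma}$.

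\begin{lemma}\label{minors} Presentations exist, and each of them satisfies $B_{N,\Sigma}=R_N\cdot b(\phi)$.
\end{lemma}

\begin{proof} By (C$_1$) and truncation we can represent $(C_{N,\Sigma})_\chi$ by a complex $C^0\to C^1$ of finitely generated modules, with $C^1$ free and $C^0$ of finite projective dimension. Since $H^0$ and $C^1$ are $\ZZ_p$-free, so is $C^0$. Hence $C^0$ is free over $R_N$ by the Auslander--Buchsbaum formula, and it has the same rank as $C^1$ by Dirichlet's theorem. Splitting the surjection $C^1\to R_N^r$ gives a presentation.

Given a presentation, let $z$ be the generator of the determinant that is defined by the standard bases. We compare $\Theta_{N,\Sigma}(z)$ with $b(\phi)$ over a field factor $Q$ of $R_N[1/p]$. If $\phi$ is not surjective over $Q$, then both vanish. Otherwise choose a basis $(e'_j)$ of $Q^{n+r}$, of determinant one, such that $\phi$ maps $e_1',\dots,e_n'$ to the standard basis and the remaining vectors to zero. Both elements then equal $e'_{n+1}\wedge\dots\wedge e'_{n+r}$, up to a sign that depends only on $n$ and $r$.
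\end{proof}

\begin{lemma}\label{descent} If $N\subseteq N'$ are finite $p$-extensions of $E$ in $K^{\rm s}$, then
\[ \N^r_{N'/N}(B_{N'})=P_{N'/N}B_N\quad\text{and}\quad\pi(I_{N'})=P_{N'/N}I_N.\]
\end{lemma}

\begin{proof} Put $\Sigma:=S(N')$. By (C$_3$), applying $\pi$ to a presentation for $(N',\Sigma)$ gives one for $(N,\Sigma)$ and induces the norm on kernels. Hence $\N^r_{N'/N}(B_{N'})=B_{N,\Sigma}$ and $\pi(I_{N'})=I_{N,\Sigma}$.

Next let $\phi$ be a presentation for $(N,S(N))$, and let $D$ be the diagonal matrix with entries $1-\Fr_v^{-1}$ for $v\in\Sigma\setminus S(N)$. By (C$_2$) we can represent $(C_{N,\Sigma})_\chi$ by a termwise split extension of the complex given by $D$ by the complex given by $(\phi,0)$. Subtracting elements of the summand $R_N^r$, we may assume that (\ref{surj}) kills the new basis vectors in degree one. This gives a presentation for $(N,\Sigma)$ of the form
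\[ \phi'=\begin{pmatrix}\phi&*\\0&D\end{pmatrix}.\]
Then $b(\phi')=\pm\det(D)\,b(\phi)=\pm P_{N'/N}\,b(\phi)$, and both claims follow.
\end{proof}

\subsection{Comparison with an Euler system} We call a finite $p$-extension $N$ of $E$ in $K^{\rm s}$ \emph{admissible} if each prime in $S(N)$ that splits completely in $L$ also splits completely in $E$. By (H$_3$) the field $E$ is admissible.

\begin{proposition}\label{lambda} Let $c$ belong to $\ES_K$, let $N$ be admissible and let $b_N$ generate $B_N$.
\begin{itemize}
\item[(i)] There is an element $\lambda_N$ of $R_N[1/p]$ with $c_N^\chi=\lambda_Nb_N$. Any such element satisfies $\lambda_NI_N\subseteq R_N$.
\item[(ii)] If $N'\supseteq N$ is admissible, then the generator $b_{N'}$ of $B_{N'}$ can be chosen so that $\pi(\lambda_{N'}x)=\lambda_N\pi(x)$ for all $x$ in $I_{N'}$.
\end{itemize}
\end{proposition}

\begin{proof} Let $Q$ be a field factor of $R_N[1/p]$. If $\cM_{N,S(N)}$ vanishes over $Q$, then over $Q$ the $r$-th exterior power of the units is a line spanned by $b_N$.

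If it does not, then (\ref{M seq}) gives a prime $v\in S(N)$ whose decomposition group acts trivially on $Q$. This prime splits completely in $L$, and hence in $E$, so its decomposition field $N_0$ contains $E$ and belongs to $\Omega$. Now $v\in S(N)\setminus S(N_0)$ and $\Fr_v=1$ in $\cG_{N_0}$, so $\N^r_{N/N_0}(c_N)=0$ by (\ref{dist}). The map $\N^r_{N/N_0}$ is injective over $Q$ because $\Gal(N/N_0)$ acts trivially on $Q$. Thus $c_N^\chi$ vanishes over $Q$, and the existence of $\lambda_N$ follows.

In a presentation, the coordinate functions of $R_N^{n+r}$ restrict to $R_N$-valued functionals on $(\cO_{N,S(N)}^\times)_\chi$. Since $c_N$ lies in Rubin's lattice, the coordinates of $c_N^\chi$ therefore lie in $R_N$. Those of $b_N$ generate $I_N$, and this proves (i).

For (ii), take any generator $b_{N'}$. By Lemma \ref{descent} the elements $\N^r_{N'/N}(b_{N'})$ and $P_{N'/N}b_N$ generate the same module over the local ring $R_N$, and so differ by a unit. Units lift to $R_{N'}$, so we can rescale $b_{N'}$ to make them equal. Then (\ref{dist}) shows that $\pi(\lambda_{N'})-\lambda_N$ kills $P_{N'/N}b_N$. Taking coordinates, we see that it kills $P_{N'/N}I_N=\pi(I_{N'})$.
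\end{proof}

\section{Auxiliary tame extensions}\label{aux sec}

In this section we construct admissible fields $N$ for which $I_N$ contains two explicit elements. Euler systems play no part in the construction.

\subsection{Statement of the result} Put $R:=R_E$, write $\fm$ for its maximal ideal and set
\[ W:=A_L/p,\qquad d:=\dim_kW,\qquad \Lambda:=R[[Z,T_0,\dots,T_d]],\qquad t:=T_0T_1\cdots T_d.\]
For $m\geq1$ let $J_m$ be the ideal of $\Lambda$ generated by $(1+Z)^{p^m}-1$ and all $(1+T_i)^{p^m}-1$.

\begin{theorem}\label{aux thm} For each $m\geq1$ there are admissible fields $E\subset E'\subset E''$ and an isomorphism of $R$-algebras $R_{E''}\cong\Lambda/J_m$ with the following properties.
\begin{itemize}
\item[(i)] The projection $R_{E''}\to R_{E'}$ is reduction modulo $(T_0,\dots,T_d)$, and the projection $R_{E'}\to R$ is reduction modulo $Z$.
\item[(ii)] $P_{E'/E}$ is a unit of $R$, and $P_{E''/E'}$ is a unit multiple of $Z^{d+1}$ in $R_{E'}$.
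\item[(iii)] There are $f$ and $g$ in $\Lambda$ such that $I_{E''}$ contains the images of $f$ and $Z^{d+1}g$, and
\begin{equation}\label{fg}
f\equiv t^2,\qquad g\equiv\sum_{i=0}^d t/T_i\qquad\text{modulo }(\fm,Z).
\end{equation}
\end{itemize}
\end{theorem}

The rest of \S\ref{aux sec} is devoted to the proof, and $m$ is fixed throughout.

\subsection{The choice of primes}

\subsubsection{}We first choose Frobenius elements. Let $V$ be the $\chi$-component, viewed as a direct summand, of
\[ \{a\in L^\times\mid a\cO_L\text{ is the $p$-th power of a fractional ideal}\}/(L^\times)^p.\]
There is an exact sequence $0\to(\cO_L^\times)_\chi/p\to V\to A_L[p]\to0$. By (H$_4$) the free $\cO$-module $(\cO_L^\times)_\chi$ has rank $r$. So $V$ and $V^\vee:=\Hom(V,\mu_p)$ have dimension $d+r$ over $k$.

Let $\widetilde L$ be the compositum of $L(\mu_p,V^{1/p})$ and the unramified abelian extension of $L$ that corresponds to $W$. It is Galois over $K$. Put $G:=\Gal(\widetilde L/L(\mu_p))$. Class field theory and Kummer theory give homomorphisms
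\[ \alpha:G\to W,\qquad\beta:G\to V^\vee\]
whose kernels intersect trivially. Each is surjective, as $[L(\mu_p):L]$ is prime to $p$.

\begin{lemma}\label{tau}\
\begin{itemize}
\item[(i)] There are $\tau_0,\dots,\tau_d$ in $G$ such that any $d$ of the $\alpha(\tau_i)$ span $W$ over $k$, and the $d+1$ elements $\beta(\tau_i)$ are linearly independent over $k$.
\item[(ii)] If $M$ is a finite Galois $p$-extension of $K(\mu_p)$, then $\widetilde L\cap M=K(\mu_p)$.
\end{itemize}
\end{lemma}

\begin{proof} As $r\geq1$ we have $|G|\geq|V^\vee|>|W|$. So there is an element $\tau\neq1$ of $\ker(\alpha)$, and then $\beta(\tau)\neq0$. For $i=1,\dots,d$ in turn, choose $\tau_i$ with
\[ \alpha(\tau_i)\notin\langle\alpha(\tau_1),\dots,\alpha(\tau_{i-1})\rangle_k,\qquad \beta(\tau_i)\notin\langle\beta(\tau),\beta(\tau_1),\dots,\beta(\tau_{i-1})\rangle_k.\]
This is possible since $G$ is not the union of two proper subgroups. Claim (i) now holds with $\tau_0:=\tau\tau_1\cdots\tau_d$.

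Claim (ii) is the usual disjointness argument. By (H$_1$) some $\delta\in\Gal(\widetilde L/K(\mu_p))$ has $\chi(\delta)\neq1$. Conjugation by $\delta$ multiplies $\alpha$ by $\chi(\delta)$ and $\beta$ by $\chi(\delta)^{-1}$. The endomorphism $\sigma\mapsto\delta\sigma\delta^{-1}\sigma^{-1}$ of $G$ is therefore injective, and hence surjective. Thus the abelianisation of $\Gal(\widetilde L/K(\mu_p))$ has order prime to $p$, and so this Galois group has no non-trivial quotient of $p$-power order.
\end{proof}

\subsubsection{}Let $\Sigma$ be a finite set of places of $K$ that contains $S(E)$ and the $p$-adic places and satisfies $\Cl_\Sigma(K)=0$. The field
\[ K[\Sigma]:=K\bigl(\mu_{p^m},(\cO_{K,\Sigma}^\times)^{1/p^m}\bigr)\]
is Galois over $K$, unramified outside $\Sigma$ and of $p$-power degree over $K(\mu_p)$.

Suppose that a prime $\fq\notin\Sigma$ splits completely in $K[\Sigma]$. The ray class group of $\cO_{K,\Sigma}$ modulo $\fq$ is the cokernel of $\cO_{K,\Sigma}^\times\to(\cO_K/\fq)^\times$, and so is cyclic of order divisible by $p^m$. Hence $K$ has a cyclic extension $K(\fq,\Sigma)$ of degree $p^m$ that is totally ramified at $\fq$, unramified elsewhere and totally split at $\Sigma$.

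Fix one such set $\Sigma_0$. Since $L\not\subseteq K[\Sigma_0]$ by (H$_1$), there is a prime $\fl\notin\Sigma_0$ that splits completely in $K[\Sigma_0]$ but not in $L$. Put $F_*:=K(\fl,\Sigma_0)$ and fix a generator $\gamma$ of $\Gal(F_*/K)$. (This field stands in for a $\ZZ_p$-extension. That (H$_1$) allows one to do without a $\ZZ_p$-extension was observed by Rubin \cite[\S9.1]{rubin}.)

We now define primes $\fq_i$ and fields $F_i$ for $i=0,\dots,d$ in turn. Put
\[ \Sigma_i:=\Sigma_0\cup\{\fq_0,\dots,\fq_{i-1}\},\qquad M_i:=FF_0\cdots F_{i-1}K[\Sigma_i].\]
As $\fl$ is unramified in $M_i$, we have $M_i\cap F_*=K$. By Lemma \ref{tau}(ii) we also have $\widetilde L\cap M_iF_*=K(\mu_p)$. Chebotarev's theorem therefore gives a prime of $\widetilde LM_iF_*$, unramified over $K$ and not above $\Sigma_i\cup\{\fl\}$, whose Frobenius over $K$ restricts to
\[ \tau_i\text{ on }\widetilde L,\qquad 1\text{ on }M_i,\qquad\gamma\text{ on }F_*.\]
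Let $\fq_i$ and $\fQ_i$ be the primes of $K$ and $L$ below it. Put $F_i:=K(\fq_i,\Sigma_i)$ and fix a generator $\sigma_i$ of $\Gal(F_i/K)$.

Finally put $\fn:=\fq_0\cdots\fq_d\cO_L$, and let $\Cl(L;\fn)$ be the ray class group of $L$ modulo $\fn$.

\begin{lemma}\label{primes}\
\begin{itemize}
\item[(i)] Each $\fq_i$ splits completely in $E(\mu_p)$ and in $F_j$ for all $j\neq i$.
\item[(ii)] The classes of any $d$ of the primes $\fQ_0,\dots,\fQ_d$ span $W$ over $k$.
\item[(iii)] The natural map $\Cl(L;\fn)_\chi/p\to W$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof} For $j>i$ the prime $\fq_i$ lies in $\Sigma_j$ and so splits completely in $F_j$. The rest of (i) follows from the choice of its Frobenius. Claim (ii) holds because the class of $\fQ_i$ in $W$ is $\alpha(\tau_i)$.

For (iii) we use the standard exact sequence
\[ V\xrightarrow{\ \rho\ }((\cO_L/\fn)^\times)_\chi/p\to\Cl(L;\fn)_\chi/p\to W\to0,\]
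in which $\rho$ is reduction of representatives that are prime to $\fn$. By (i) the second term has dimension $d+1$ over $k$. The character $\beta(\tau_i)$ is the $p$-th power residue symbol at $\fQ_i$, and so vanishes on the $k$-subspace $\ker(\rho)$. By Lemma \ref{tau}(i) this subspace thus has codimension at least $d+1$. Hence $\rho$ is surjective.
\end{proof}

\subsection{Genus theory} We define
\[ E':=EF_*,\qquad E'':=E'F_0\cdots F_d,\qquad L':=LF_0\cdots F_d.\]
Each of $F_*,F_0,\dots,F_d$ is totally ramified at a prime that is unramified in $E$ and in the others. Hence
\begin{equation}\label{product}
\cG_{E''}=\cG_E\times\langle\gamma\rangle\times\langle\sigma_0\rangle\times\dots\times\langle\sigma_d\rangle,
\end{equation}
and $Z\mapsto\gamma-1$, $T_i\mapsto\sigma_i-1$ defines an isomorphism $\Lambda/J_m\cong R_{E''}$. In this way $A_{E''}$ and $A_{L'}$ become $\Lambda$-modules.

\begin{lemma}\label{genus} The norm maps induce isomorphisms
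\[ A_{E''}/(\fm,Z)\cong A_{L'}/p\qquad\text{and}\qquad A_{L'}/(p,T_0,\dots,T_d)\cong W.\]
\end{lemma}

\begin{proof} Let $N'/N$ be either $E''/L'$ or $L'/L$, and let $H$ be its Galois group. Let $N^{\rm g}$ be the largest abelian extension of $N$ in the Hilbert $p$-class field of $N'$. The five-term sequence in group homology gives an exact sequence of $\Delta$-modules
\[ H_2(H,\ZZ)\to(\Cl(N')\otimes\ZZ_p)_H\to\Gal(N^{\rm g}/N)\to H\to0.\]
As $N'/K$ is abelian, $\Delta$ acts trivially on $H$ and $H_2(H,\ZZ)$. So by (\ref{vanish}) the module of coinvariants $(A_{N'})_H$ is isomorphic to $\Gal(N^{\rm g}/N)_\chi$. The norm $(A_{N'})_H\to A_N$ corresponds to restriction to the Hilbert $p$-class field of $N$. It is therefore surjective, and its kernel is the $\chi$-component of the subgroup generated by all inertia groups in $\Gal(N^{\rm g}/N)$.

Take first $N'/N=E''/L'$. Each of these inertia groups injects into $H$, since $N^{\rm g}/N'$ is unramified. So only places above primes $v$ that ramify in $FF_*$ contribute. By (H$_3$) and the choice of $\fl$, the decomposition group of such a prime $v$ contains an element $\delta\neq1$ of $\Delta$. This element fixes every place of $N$ above $v$, and so preserves each of their inertia groups. It acts trivially on them, because it does so on $H$. By (\ref{vanish}) the $\Delta$-module that they generate has trivial $\chi$-component. Thus $(A_{E''})_H\cong A_{L'}$. Since $H=\Gal(E/L)\times\langle\gamma\rangle$, reduction modulo $p$ gives the first isomorphism.

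Now take $N'/N=L'/L$. Then $N^{\rm g}/L$ is an abelian $p$-extension unramified outside $\fn$. As $\fn$ is prime to $p$, the extension is tame and so its conductor divides $\fn$. We obtain surjections
\[ \Cl(L;\fn)_\chi/p\to(A_{L'})_H/p\to W.\]
Their composite is bijective by Lemma \ref{primes}(iii), and this gives the second isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{aux thm}} The only primes in $S(E'')$ that split completely in $L$ are the $\fq_i$, and these split completely in $E$. So $E'$ and $E''$ are admissible. Claim (i) follows from (\ref{product}). Claim (ii) holds because
\[ P_{E'/E}\equiv1-\chi(\Fr_\fl)^{-1}\not\equiv0\pmod{\fm}\qquad\text{and}\qquad P_{E''/E'}=(1-\gamma^{-1})^{d+1}.\]

To prove (iii), let $a_i\in A_{L'}/p$ be the class of a prime of $L'$ above $\fQ_i$. By Lemma \ref{primes}(i), the decomposition and inertia groups of this prime in $\Gal(L'/L)$ both equal $\langle\sigma_i\rangle$. Hence $T_ia_i=0$, and the norm of $a_i$ is the class of $\fQ_i$.

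Lemmas \ref{primes}(ii) and \ref{genus} and Nakayama's lemma now show that any $d$ of the $a_i$ generate $A_{L'}/p$ over $\overline\Lambda:=\Lambda/(\fm,Z)=k[[T_0,\dots,T_d]]$. For every $i$ we thus have a surjection
\[ \bigoplus_{j\neq i}\overline\Lambda/(T_j)\longrightarrow A_{L'}/p\cong\overline\Lambda\otimes_\Lambda A_{E''}.\]
By (\ref{fitt}) and base change, $\Fitt_\Lambda(A_{E''})$ therefore contains an element $h_i$ that is congruent to $t/T_i$ modulo $(\fm,Z)$.

The decomposition group of $\fq_i$ in $\cG_{E''}$ is $\langle\gamma,\sigma_i\rangle$. So the $\chi$-component of (\ref{M seq}) gives an exact sequence
\[ A_{E''}\to(\cM_{E'',S(E'')})_\chi\to\bigoplus_{j=0}^dR_{E''}/(Z,T_j)\to0.\]
By (\ref{fitt}), the ideal $I_{E''}$ contains the images of $t\,h_i$ and $Z^{d+1}h_i$ for all $i$. Claim (iii) follows with $f:=t\,T_0h_0$ and $g:=h_0+\dots+h_d$. \qed

\section{The proof of Theorem \ref{main}}\label{proof sec}

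In this section we combine Proposition \ref{lambda} with Theorem \ref{aux thm} and let $m$ tend to infinity.

\subsection{}The congruences (\ref{fg}) are used only through the following lemma.

\begin{lemma}\label{regular} If $f$ and $g$ in $\Lambda$ satisfy (\ref{fg}), then $f,\,Z^{d+1}g$ is a regular sequence.
\end{lemma}

\begin{proof} The images of $f$ and $Z^{d+1}g$ in the factorial ring $\Lambda/\fm\Lambda=k[[Z,T_0,\dots,T_d]]$ are non-zero non-units, and we claim that they are coprime. Certainly $Z$ does not divide the image of $f$. A common prime factor of the images of $f$ and $g$ would give, on setting $Z=0$, a non-unit that divides both $t^2$ and $\sum_it/T_i$. This is impossible, as no $T_j$ divides the sum.

Since $\fm$ is nilpotent modulo $p$, it follows that $\Lambda/(f,Z^{d+1}g,p)$ has dimension $d$. The local ring $\Lambda$ is finite and free over $\cO[[Z,T_0,\dots,T_d]]$, and so is Cohen--Macaulay of dimension $d+3$. Thus $f,\,Z^{d+1}g,\,p$ is part of a system of parameters, and hence is a regular sequence \cite[Th. 17.4]{matsumura}.
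\end{proof}

\subsection{}Fix $c$ in $\ES_K$ and a generator $b_E$ of $B_E$, and write $c_E^\chi=\lambda_Eb_E$ as in Proposition \ref{lambda}(i). We must show that $\lambda_E$ lies in $R$.

No prime in $S(E)$ splits completely in $L$, so $(\cM_{E,S(E)})_\chi$ is finite by (\ref{M seq}). Hence $I_E$ contains a power $x_0$ of $p$. Put $y_0:=\lambda_Ex_0\in R$. It suffices to prove that $y_0\in Rx_0$.

Take $m\geq1$ and let $E',E'',f,g$ be as in Theorem \ref{aux thm}. Choose $\lambda_{E'}$ and then $\lambda_{E''}$ as in Proposition \ref{lambda}(ii). By Lemma \ref{descent} and Theorem \ref{aux thm}(ii) there are $x'\in I_{E'}$ and $x''\in I_{E''}$ with
\[ \pi(x')=x_0\ \text{ in }R,\qquad\pi(x'')=Z^{d+1}x'\ \text{ in }R_{E'}.\]
By Proposition \ref{lambda} the elements $y':=\lambda_{E'}x'$ and $y'':=\lambda_{E''}x''$ lie in $R_{E'}$ and $R_{E''}$, and they satisfy
\[ \pi(y')=y_0\ \text{ in }R,\qquad\pi(y'')=Z^{d+1}y'\ \text{ in }R_{E'}.\]
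In view of Theorem \ref{aux thm}(i), we can therefore lift $x''$ and $y''$ to elements $x$ and $y$ of $\Lambda$ with
\begin{equation}\label{xy}
x\equiv x_0Z^{d+1},\qquad y\equiv y_0Z^{d+1}\qquad\text{modulo }(Z^{d+2},T_0,\dots,T_d).
\end{equation}

The elements $\lambda_{E''}f$ and $\lambda_{E''}Z^{d+1}g$ also lie in $R_{E''}$, by Proposition \ref{lambda}(i) and Theorem \ref{aux thm}(iii). Let $u$ and $v$ be lifts of them to $\Lambda$. Then
\begin{equation}\label{cross}
u\,Z^{d+1}g\equiv vf,\qquad ux\equiv yf\qquad\text{modulo }J_m.
\end{equation}

\subsection{}For every $m$ we have now found a point $(f,g,u,v,x,y)$ of $\Lambda^6$ that satisfies (\ref{fg}), (\ref{xy}) and (\ref{cross}). Here $\Lambda$, $x_0$ and $y_0$ do not depend on $m$.

The ring $\Lambda$ is compact, its ideals are closed, and $J_m$ lies in the $m$-th power of its maximal ideal. The limit of a convergent subsequence is thus a point, again written $(f,g,u,v,x,y)$, that satisfies (\ref{fg}) and (\ref{xy}) together with the equalities
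\[ u\,Z^{d+1}g=vf,\qquad ux=yf.\]

By Lemma \ref{regular}, the first equality gives $u=\lambda f$ for some $\lambda$ in $\Lambda$. As $f$ is not a zero divisor, the second then gives $y=\lambda x$. Comparing coefficients of $Z^{d+1}$ by means of (\ref{xy}), we find that $y_0=\lambda(0)x_0$, where $\lambda(0)\in R$ is the constant term of $\lambda$.

Hence $c_E^\chi=\lambda(0)b_E$ belongs to $B_E=\Theta_E(\Det_{\cG_E}(C_{E,S(E)}))_\chi$, and Theorem \ref{main} is proved. \qed

\begin{remark} The usual Euler system bound on class groups (compare \cite[Th. 3.3]{bss4}) is a consequence of this argument. Indeed, $(\cM_{E,S(E)})_\chi=A_E$, since no prime in $S(E)$ splits completely in $L$. In a presentation, every functional on $U:=(\cO_{E,S(E)}^\times)_\chi$ extends to $R^{n+r}$, because $R^{n+r}/U$ is $\ZZ_p$-free and $R$ is Gorenstein of dimension one. Theorem \ref{main} and Lemma \ref{minors} thus give $\Phi(c_E^\chi)\in\Fitt_R(A_E)$ for all $\Phi$ in ${\bigwedge}^r_R\Hom_R(U,R)$.
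\end{remark}

\end{document}
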